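\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]

\title{Simpson's Index at Early Cancer Recurrence:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tumor that returns after treatment may consist of many drug-resistant clones, and Simpson's Index is a standard measure of their diversity. For a two-type branching process whose drug-sensitive population decays deterministically, Leder and Wang found the limit of the expected scaled Simpson's Index conditioned on early recurrence. Their proof combines large deviations estimates with a uniform Edgeworth-type expansion for lattice distributions. We give a short elementary proof for the full range of parameters. We compare the conditional law of the clone sizes with an explicit law of independent Poisson counts, and the theorem then follows from two variance computations. The comparison comes from a size-bias identity and uses no form of the central limit theorem. The proof also gives convergence in mean square. In addition, we confirm the conjecture of Leder and Wang that the limit decreases as recurrence becomes earlier.
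\end{abstract}

\section{Introduction}\label{sec:intro}

A therapy that shrinks a tumor also selects for the cells that resist it. Different resistance mutations may respond to different second-line drugs, so it matters whether a recurrent tumor is dominated by a few clones or shared among many. It is natural to ask how the answer changes when the tumor returns unusually early.

We consider this question in a two-type branching process model, in which a declining population of sensitive cells seeds growing resistant clones. Foo and Leder \cite{FL} study the typical path of such a model. Hanagal, Leder and Wang \cite{HLW} obtain the large deviations rate of early recurrence and the most likely number of clones on that event. The work closest to ours is that of Leder and Wang \cite{LW}, whose main theorem gives the limit of the expected scaled Simpson's Index conditioned on early recurrence. They localize the number of clones by large deviations and, for each remaining value of that number, tilt the law of a single clone. They then adapt the argument of Bahadur and Rao \cite{BR}, which requires them to prove an Edgeworth-type expansion that is uniform over lattices of shrinking span. We know of no other proof of their theorem. Without the conditioning, Simpson's Index is studied for an expanding tumor in \cite{DFLMM} and for a recurrent tumor in \cite{LSWZ}.

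A second body of work concerns independent random variables conditioned on their sum. Cator and Ferrari \cite{CF} prove a Gibbs conditioning principle for log-concave variables; it does not apply directly here, since a clone of random age has a size distribution that is not log-concave. Our general strategy comes from the theory of random partitions \cite{Fristedt,AT,Bogachev}. There one exponentially tilts independent component counts, and transfers estimates to the conditioned model through a lower bound on the tilted probability of the conditioning event. That lower bound is usually taken from a local limit theorem. We derive ours from the well-known size-bias identity for compound Poisson sums \cite{AGK} and the fourth moment method \cite{Berger}. Estimating the probability of an interval from an identity of this kind is an idea familiar from the concentration inequalities of Stein's method \cite{CGS}, where the bounds go in the opposite direction.

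In this article, we reprove the theorem of Leder and Wang, with convergence in mean square (Theorem \ref{thm:main}). We never condition on the number of clones, and we tilt the whole population at once. If $N$ denotes the order of the number of clones, then passing from the tilted law to the conditional law costs a factor $O(\sqrt N)$, while the relevant relative variances under the tilted law are $O(1/N)$. The one step that needs an idea is Lemma \ref{lem:window}, which supplies the factor $\sqrt N$ without any normal approximation. Separately, in Proposition \ref{prop:monotone}, we prove the monotonicity of the limit that is conjectured in \cite{LW}.

Section \ref{sec:model} sets up the model, Section \ref{sec:results} states the results, and Section \ref{sec:summary} summarizes them. All proofs are in Section \ref{sec:proofs}.

\section{Model and Previous Results}\label{sec:model}

We work in the setting of \cite[Section 5]{LW}. Fix $\alpha\in(0,1)$, $\mu>0$ and $\lambda_0<0<\lambda_1$. The sensitive population has size $ne^{\lambda_0s}$ at time $s$, and each sensitive cell produces mutants at rate $\mu n^{-\alpha}$. Mutations therefore form a Poisson process with intensity $\mu n^{1-\alpha}e^{\lambda_0s}$. Each one founds a clone, which starts from one cell and grows as an independent Yule process of rate $\lambda_1$. The total number $Z_1^n(t)$ of resistant cells has mean
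\[
z_1^n(t)=\frac{\mu n^{1-\alpha}}{\lambda_1-\lambda_0}\left(e^{\lambda_1t}-e^{\lambda_0t}\right).
\]
Let $\gamma_n=\inf\{t\ge0:Z_1^n(t)>n\}$ be the recurrence time, and let $\zeta_n$ solve $z_1^n(\zeta_n)=n$. For fixed $y>0$, early recurrence is the event $A_{n,y}=\{\gamma_n<\zeta_n-y\}$, and $\EE_{A_{n,y}}$ denotes expectation given this event. If $X_1,X_2,\dots$ are the clone sizes at time $\zeta_n-y$, then Simpson's Index at that time is
\[
R_{n,y}=\frac{\sum_iX_i^2}{\left(\sum_iX_i\right)^2},
\]
with $R_{n,y}=0$ if there are no clones.

We use two textbook facts about the model. First, a Yule process of age $u$ has size $j\ge1$ with probability $p(1-p)^{j-1}$, where $p=e^{-\lambda_1u}$ \cite[Chapter III]{AN}. Second, if the points of a Poisson process receive independent marks, then the numbers of points carrying the different marks are independent Poisson variables \cite[Chapter 5]{Kingman}.

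For integers $k\ge1$ and $\theta\in[0,1)$, put
\[
J_k(\theta)=k!\int_0^\infty\frac{e^{(\lambda_0+\lambda_1)s}}{\left(e^{\lambda_1s}-\theta\right)^{k+1}}\,ds.
\]
The function $J_1$ is continuous and strictly increasing, with $J_1(0)=1/(\lambda_1-\lambda_0)$ and $J_1(\theta)\to\infty$ as $\theta\uparrow1$. So the following definition, which is that of \cite{LW}, makes sense.

\begin{definition}\label{def:theta}
For $y>0$, let $\theta_y^*\in(0,1)$ be the root of
\[
J_1(\theta)=\frac{e^{\lambda_1y}}{\lambda_1-\lambda_0}.
\]
\end{definition}

For comparison, we recall from \cite[Proposition 1]{LW} that the unconditioned expectation of Simpson's Index at time $\zeta_n$, multiplied by $n^{1-\alpha}$, tends to
\[
S_0=\frac{2(\lambda_1-\lambda_0)^2}{\mu(2\lambda_1-\lambda_0)}.
\]
No result of \cite{LW} or \cite{HLW} is used in our proofs. The symbols $\sim$, $o$, $O$ and $\Theta$ refer to $n\to\infty$, and constants may depend on $\alpha,\mu,\lambda_0,\lambda_1$ and $y$.

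\section{Results on Simpson's Index conditioned on early recurrence}\label{sec:results}

The first assertion below is Theorem 2 of \cite{LW}.

\begin{theorem}\label{thm:main}
For every $y>0$,
\[
\lim_{n\to\infty}n^{1-\alpha}\EE_{A_{n,y}}[R_{n,y}]=S_c(y),
\]
where
\[
S_c(y)=\frac{2(\lambda_1-\lambda_0)^2}{\mu}e^{-2\lambda_1y}\int_0^\infty\frac{e^{-(2\lambda_1-\lambda_0)s}}{\left(1-\theta_y^*e^{-\lambda_1s}\right)^3}\,ds.
\]
Moreover, $\EE_{A_{n,y}}\big[(n^{1-\alpha}R_{n,y}-S_c(y))^2\big]\to0$.
\end{theorem}

The second assertion shows that $S_c(y)$ describes a typical early recurrent tumor as well as the average over such tumors. The integral in the theorem equals $J_2(\theta_y^*)/2$, so Definition \ref{def:theta} gives
\begin{equation}\label{eq:Sc}
S_c(y)=\frac{J_2(\theta_y^*)}{\mu J_1(\theta_y^*)^2}.
\end{equation}
This form also leads to the following statement, which Leder and Wang conjecture in \cite[Section 5.2]{LW} on numerical evidence.

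\begin{proposition}\label{prop:monotone}
The function $S_c$ is strictly decreasing, and $S_c(y)<S_0$ for every $y>0$.
\end{proposition}

A smaller index means a more diverse population. Thus, in the large population limit, the earlier the recurrence, the higher the clonal diversity.

\section{Summary}\label{sec:summary}

We have derived the limit of Simpson's Index at early recurrence from a single comparison, inequality \eqref{eq:domination} below, between the conditional law and a law of independent Poisson counts. We have also shown that the limit decreases in $y$. As in \cite{LW}, the sensitive population is deterministic and resistant cells do not die. The first assumption makes the clone counts Poisson, and the second makes early recurrence an event about the population at one fixed time.

\section{Proofs of results in Section \ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

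Write
\[
N=\mu n^{1-\alpha},\qquad t=\zeta_n-y,\qquad \epsilon=e^{-\lambda_1t}.
\]
Since $n/N\to\infty$, the equation for $\zeta_n$ gives $e^{\lambda_1\zeta_n}\sim(\lambda_1-\lambda_0)n/N$. Hence $t\to\infty$, $\epsilon\to0$, and, by Definition \ref{def:theta},
\begin{equation}\label{eq:n}
n\sim N\epsilon^{-1}J_1(\theta_y^*).
\end{equation}
We take $n$ large throughout.

Let $C_j$ be the number of clones of size $j$ at time $t$. By the two facts in Section \ref{sec:model}, the $C_j$ are independent Poisson variables with means
\[
\nu_j=N\int_0^te^{\lambda_0s}p_s(1-p_s)^{j-1}\,ds,\qquad p_s=\epsilon e^{\lambda_1s}.
\]
Put $Z=\sum_jjC_j$ and $V=\sum_jj^2C_j$. The process $Z_1^n$ is nondecreasing and almost surely does not jump at $t$. So $A_{n,y}=\{Z>n\}$ up to a null set, and $R_{n,y}=V/Z^2$ on this event.

We now tilt the means. For $\theta\in[0,1)$ let
\[
z=\frac1{1-\theta\epsilon},\qquad w_j=z^j\nu_j,\qquad m_k=\sum_{j\ge1}j^kw_j.
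\]
Setting $q_s=1-z(1-p_s)=z\epsilon(e^{\lambda_1s}-\theta)$, we have $(1-\theta)\epsilon\le q_s\le1$ for $0\le s\le t$, and
\begin{equation}\label{eq:w}
w_j=N\int_0^t\frac{e^{(\lambda_0+\lambda_1)s}}{e^{\lambda_1s}-\theta}\,q_s(1-q_s)^{j-1}\,ds.
\end{equation}
In particular, $w_j$ decays geometrically in $j$. We choose $\theta$ to make $m_1=n$.

\begin{lemma}\label{lem:moments}
For large $n$ there is a unique $\theta=\theta_n\in(0,1)$ for which $m_1=n$. It satisfies $\theta_n\to\theta_y^*$, and with this choice
\[
m_k\sim N\epsilon^{-k}J_k(\theta_y^*),\qquad k=1,2,4.
\]
\end{lemma}

The proof is in Section \ref{sec:moments}. From now on $\theta=\theta_n$. By the lemma and \eqref{eq:Sc},
\begin{equation}\label{eq:ratios}
\frac{Nm_2}{n^2}\to\mu S_c(y)>0,\qquad \frac{m_4}{m_2^2}=O(1/N).
\end{equation}
Let $\QQ$ be the law under which the $C_j$ are independent Poisson variables with means $w_j$. Under $\QQ$, the $k$-th cumulant of $Z$ is $m_k$, so $Z$ has mean $n$ and variance $m_2$. Likewise $V$ has mean $m_2$ and variance $m_4$. The next lemma says that $Z$ has a fair chance of landing just above its mean.

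\begin{lemma}\label{lem:window}
Let $L=\left\lceil\frac{2}{(1-\theta_n)\epsilon}\right\rceil$ and $B=\{n<Z\le n+2L\}$. There is a constant $b>0$ such that $\QQ(B)\ge b/\sqrt N$ for large $n$.
\end{lemma}

The proof is in Section \ref{sec:window}. Multiplying Poisson probabilities shows that $d\PP/d\QQ=Kz^{-Z}$ on the space of count sequences $(C_j)$, where $K=\exp\sum_j(w_j-\nu_j)$. This density is at most $Kz^{-n}$ on $\{Z>n\}$ and at least $Kz^{-n-2L}$ on its subset $B$. Also $z^{2L}=O(1)$, because $\log z=O(\epsilon)$ and $L=O(1/\epsilon)$. Therefore, for every nonnegative function $F$ of the counts,
\begin{equation}\label{eq:domination}
\EE_{A_{n,y}}[F]\le\frac{\EE[F;\,Z>n]}{\PP(B)}\le\frac{z^{2L}}{\QQ(B)}\,\EQ[F]\le b'\sqrt N\,\EQ[F],
\end{equation}
where $b'$ is a constant.

On $\{Z>n\}$ we have $0\le1-n^2/Z^2\le2(Z/n-1)$, and so
\[
\left|\frac{n^2R_{n,y}}{m_2}-1\right|
=\left|\frac{V}{m_2}\cdot\frac{n^2}{Z^2}-1\right|
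\le\left|\frac V{m_2}-1\right|+2\left|\frac Zn-1\right|.
\]
Squaring, and applying \eqref{eq:domination} and \eqref{eq:ratios}, we get
\[
\EE_{A_{n,y}}\left[\left(\frac{n^2R_{n,y}}{m_2}-1\right)^2\right]
\le b'\sqrt N\left(\frac{2m_4}{m_2^2}+\frac{8m_2}{n^2}\right)=O\big(N^{-1/2}\big).
\]
Finally, $n^{1-\alpha}m_2/n^2\to S_c(y)$ by \eqref{eq:ratios}. This proves convergence in mean square, and hence convergence of the expectations. \qed

\subsubsection{Proof of Lemma \ref{lem:moments}}\label{sec:moments}

The geometric distribution has moments $\sum_jj^kq(1-q)^{j-1}=g_k(q)/q^k$, where
\[
g_1(q)=1,\qquad g_2(q)=2-q,\qquad g_4(q)=24-36q+14q^2-q^3.
\]
In each case $0\le g_k\le k!=g_k(0)$ on $[0,1]$. By \eqref{eq:w},
\[
\frac{(z\epsilon)^km_k}{N}=\int_0^t\frac{e^{(\lambda_0+\lambda_1)s}}{\left(e^{\lambda_1s}-\theta\right)^{k+1}}\,g_k(q_s)\,ds.
\]
Let $n\to\infty$ while $\theta$ tends to some $\bar\theta\in[0,1)$. Then $z\to1$, and $q_s\to0$ for each fixed $s$. The integrand is at most $k!(1-\theta)^{-k-1}e^{\lambda_0s}$, so dominated convergence gives
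\begin{equation}\label{eq:mk}
m_k\sim N\epsilon^{-k}J_k(\bar\theta).
\end{equation}
In particular, by \eqref{eq:n}, $m_1/n\to J_1(\theta)/J_1(\theta_y^*)$ for each fixed $\theta$. Thus for every small $\delta>0$ and all large $n$, we have $m_1<n$ at $\theta=\theta_y^*-\delta$ and $m_1>n$ at $\theta=\theta_y^*+\delta$. Since $m_1$ is continuous and strictly increasing in $\theta$, the root $\theta_n$ exists, is unique, and tends to $\theta_y^*$. Now apply \eqref{eq:mk} with $\theta=\theta_n$. \qed

\subsubsection{Proof of Lemma \ref{lem:window}}\label{sec:window}

For integers $u\ge0$ let $T(u)=\sum_{j>u}jw_j$. Since $(1-q_s)^L\le e^{-2}<1/4$, formula \eqref{eq:w} gives $w_{j+L}\le w_j/4$ for all $j\ge1$. Hence
\begin{equation}\label{eq:tail}
T(u+2L)=\sum_{j>u+L}(j+L)\,w_{j+L}\le\sum_{j>u+L}2j\cdot\frac{w_j}{4}\le\frac12T(u).
\end{equation}

A Poisson variable $C$ with mean $w$ satisfies $\EE[Cg(C)]=w\,\EE[g(C+1)]$ for $g\ge0$. Applying this to each $C_j$, with the other counts held fixed, gives the size-bias identity
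\[
\EQ[Zf(Z)]=\EQ\Big[\sum_{j\ge1}jw_jf(Z+j)\Big],\qquad f\ge0.
\]
We use it twice. First let $f$ be the indicator of $(n,\infty)$. The sum on the right equals $m_1=n$ when $Z>n$, and equals $T(n-Z)$ when $Z\le n$. Therefore
\begin{equation}\label{eq:first}
\EQ[T(n-Z);\,Z\le n]=\EQ\big[(Z-n)^+\big]=\tfrac12\,\EQ|Z-n|,
\end{equation}
where the last step uses $\EQ[Z]=n$. Next let $f$ be the indicator of $(n,n+2L]$. Keeping only the event $\{Z\le n\}$ on the right, and then using \eqref{eq:tail} and \eqref{eq:first}, we obtain
\begin{align}
(n+2L)\,\QQ(B)\ge\EQ[Z;\,B]&\ge\EQ\big[T(n-Z)-T(n-Z+2L);\,Z\le n\big]\nonumber\\
&\ge\tfrac14\,\EQ|Z-n|.\label{eq:second}
\end{align}

The fourth central moment of $Z$ is $3m_2^2+m_4$, which is at most $4m_2^2$ for large $n$ by \eqref{eq:ratios}. H\"older's inequality gives
\[
m_2=\EQ\big[(Z-n)^2\big]\le\big(\EQ|Z-n|\big)^{2/3}\big(4m_2^2\big)^{1/3},
\]
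that is, $\EQ|Z-n|\ge\sqrt{m_2}/2$. Also $L=O(1/\epsilon)=o(n)$ by \eqref{eq:n}. So \eqref{eq:second} and \eqref{eq:ratios} yield
\[
\QQ(B)\ge\frac{\sqrt{m_2}}{8(n+2L)}=\Theta\big(N^{-1/2}\big).
\]
This proves the lemma and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Proposition \ref{prop:monotone}}

Since $J_2=J_1'$, formula \eqref{eq:Sc} reads $\mu S_c(y)=-(1/J_1)'(\theta_y^*)$, and direct evaluation gives $\mu S_0=-(1/J_1)'(0)$. As $\theta_y^*$ is positive and strictly increasing in $y$, it is enough to show that $(1/J_1)''>0$ on $[0,1)$.

Let $h(\theta)=(1-\theta)J_1(\theta)$. Integrating by parts in $s$,
\[
h(\theta)=\frac{|\lambda_0|}{\lambda_1}\int_0^\infty e^{\lambda_0s}\,\frac{e^{\lambda_1s}-1}{e^{\lambda_1s}-\theta}\,ds.
\]
Differentiating under the integral sign and using $1-\theta<e^{\lambda_1s}-\theta$ for $s>0$, we find $(1-\theta)h''<2h'$. Therefore
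\[
\left(\frac1{J_1}\right)''=\left(\frac{1-\theta}{h}\right)''
=\frac{2h'-(1-\theta)h''}{h^2}+\frac{2(1-\theta)(h')^2}{h^3}>0,
\]
as required. \qed

\end{document}
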